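\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Integrability of\\ Birkhoff Billiards inside Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical integrable billiards have tables built from quadrics. Mironov and Yin found examples of a different kind: inside a convex $C^3$ cone in $\mathbb{R}^n$ whose section has nondegenerate second fundamental form, $2n-1$ continuous first integrals separate all billiard trajectories.

We give a short self-contained proof of their theorem. Finiteness of the number of reflections follows from one differential inequality. The integrals are read off at the point of the trajectory nearest to the vertex, so the billiard map need not be studied at infinity. We also show that $2n-2$ continuous integrals are enough, and that this number is optimal.
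\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

In a Birkhoff billiard a point travels along straight lines in a domain of $\mathbb{R}^n$ and bounces off the boundary by the law of mirror reflection. Ellipses and ellipsoids are the basic integrable tables, and the Birkhoff conjecture singles out ellipses among closed convex plane curves (see the survey \cite{BM}).

Cones behave differently. Sinai \cite{Sin} showed that a trajectory in a polyhedral angle has finitely many reflections. Mironov and Yin \cite{MY1} proved the same for the $C^3$ convex cones described below, and deduced that all these cones are integrable. Later they showed that finiteness can fail for $C^2$ cones \cite{MY2}, and that $n-1$ of their integrals are in involution \cite{MY4}. Our aim is to simplify the proof of the main theorem of \cite{MY1}.

Let $n\ge3$, and let $B$ be a compact convex body in the hyperplane $\mathcal{P}=\{x\in\mathbb{R}^n\mid x^n=1\}$. Throughout, its boundary $\gamma$ is of class $C^3$ and has everywhere nondegenerate second fundamental form. Put
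$$
K=\{sq\mid q\in\gamma,\ s>0\},\qquad \Omega=\{sq\mid q\in B,\ s\ge0\}.
$$
We write an oriented line as $l=(v,Q)\in TS^{n-1}$, where $v$ is its unit direction and $Q$ is its point nearest to the vertex $O$. For any $x\in l$,
$$
I(l):=\|Q\|^2=\|x\|^2-\langle x,v\rangle^2=\sum_{i<j}(x^iv^j-x^jv^i)^2 .
$$

As in \cite{MY1}, the phase space $\Psi$ is the set of oriented lines that meet $K$ transversally. It splits into the set $\psi_-$ of lines that only leave $\Omega$, the set $\psi$ of lines that enter and leave, and the set $\psi_+$ of lines that only enter. The billiard map $\mu:\Psi\to\Psi$ reflects a line of $\psi_-\cup\psi$ at its exit point and fixes the lines of $\psi_+$. A {\it trajectory} is a maximal sequence of lines of $\Psi$, each the reflection of the preceding one. A priori it may be infinite in either direction.

We prove the following two theorems of \cite{MY1}. The second is the main result of that paper.

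\begin{theorem}\label{teo:finite}
Every trajectory inside $K$ consists of finitely many lines.
\end{theorem}

\begin{theorem}\label{teo:main}
There is a continuous map
$$
\mathcal{I}=(I_1,\ldots,I_{2n-1}):\Psi\to\mathbb{R}^{2n-1},\qquad \mathcal{I}\circ\mu=\mathcal{I},\qquad I_{2n-1}=I,
$$
whose nonempty level sets are exactly the trajectories. Outside a closed $C^2$ hypersurface $\Delta\subset\Psi$ the map $\mathcal{I}$ is smooth, and there the integrals $I_1,\ldots,I_{2n-2}$ have independent differentials and already separate trajectories.
\end{theorem}

Here ``smooth'' means $C^2$, the regularity of the reflection in a $C^3$ cone. If $\gamma$ is $C^k$ with $3\le k\le\infty$, the same proof gives $C^{k-1}$.

In \cite{MY1}, Theorem \ref{teo:finite} is obtained from Taylor expansions near a limit point of the projected reflections and a convergence test for series. We use instead a single quantity whose logarithmic derivative is bounded. The integrals of \cite{MY1} are functions of the last line of the trajectory. That line jumps when a reflection point escapes to infinity, so one has to describe the boundary of $\psi_+$ and find the limit of $\mu$ along it. We use instead the line on which the particle passes nearest to $O$. Its only jumps are ordinary reflections, and a linear projection removes them. In particular, our hypersurface $\Delta$ is not that of \cite{MY1}.

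Several ingredients are borrowed. The integral $I$ comes from \cite{MY1}, as does the scheme of lifting functions from a cross-section by means of a linear map that degenerates where gluing is needed. Position and velocity at the point nearest to the vertex were used as integrals by Mironov and Yin \cite{MY3} for geodesic flows on cones, where there are no reflections. The tools behind Theorem \ref{teo:finite} are due to Appell and to Guo (see Section \ref{sec:count}). Everything we need from these works is proved below.

A change in one formula saves an integral. The following statement appears to be new, and the proof of Theorem \ref{teo:main} does not depend on it.

\begin{theorem}\label{teo:sharp}
There are $2n-2$ continuous first integrals on $\Psi$, smooth outside $\Delta$, that separate all trajectories. No smaller number of continuous first integrals does so.
\end{theorem}

Section 2 contains the proof of Theorem \ref{teo:finite}, and Section 3 those of Theorems \ref{teo:main} and \ref{teo:sharp}.

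\section{Finiteness of the Number of Reflections}

We first fix a natural time on each trajectory and a concave defining function of $B$. Both are used again in Section 3.

\subsection{The quadratic integral and the natural time}

Let $l=(v,Q)\in\Psi$. Then $Q\ne O$, because a line through $O$ can meet $K$ only along a generator. Since $l$ crosses $K$ and $\Omega$ is convex, the set
$$
T(l)=\{t\in\mathbb{R}\mid Q+tv\in\Omega\}
$$
is a closed segment of positive length or a closed half-line, and its interior points correspond to interior points of $\Omega$. Each endpoint gives a transversal intersection with $K$, since the tangent hyperplanes of $K$ miss the interior of $\Omega$.

By the implicit function theorem, a transversal intersection point persists for nearby lines and is a $C^3$ function of the line. The unit normal of $K$ is $C^2$. Hence $\psi_-\cup\psi$ and $\psi\cup\psi_+$ are open in $TS^{n-1}$, and $\mu$ is a $C^2$ diffeomorphism from the first set to the second. Its inverse is the reflection at the entry point.

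\begin{lemma}\label{lem:time}
If $l\in\psi_-\cup\psi$, then $I(\mu(l))=I(l)$, and the right endpoint of $T(l)$ is the left endpoint of $T(\mu(l))$.
\end{lemma}

\begin{proof}
At the reflection point $x=Q+tv$ the velocity changes by a vector normal to $K$, and such a vector is orthogonal to $x$. So $t=\langle x,v\rangle$ and $I=\|x\|^2-t^2$ do not change.
\end{proof}

Thus the parameters $t$ of successive lines fit together, and the particle describes a unit speed broken line $x(t)$ with
\begin{equation}\label{eq:radius}
\|x(t)\|^2=I+t^2,\qquad I>0 .
\end{equation}

\subsection{A concave defining function}

Fix an interior point $e$ of $B$. The next lemma is standard.

\begin{lemma}\label{lem:f}
There is a $C^3$ function $f:\mathcal{P}\to\mathbb{R}$ that vanishes on $\gamma$, is positive in the interior of $B$, and has negative definite Hessian on $B$.
\end{lemma}

\begin{proof}
Let $\rho$ be the gauge of $B$ centred at $e$, that is, $\rho(e+s(q-e))=s$ for $q\in\gamma$, $s\ge0$. It is convex, and $C^3$ away from $e$. Its positive level sets are homothetic to $\gamma$, so $\operatorname{Hess}\rho$ is positive definite on $\ker d\rho$. Take a $C^\infty$ function $\phi$ with $\phi=0$ on $[0,\frac12]$, $\phi''>0$ on $(\frac12,\infty)$ and $\phi(1)=1$. Then
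$$
\operatorname{Hess}\phi(\rho)=\phi''(\rho)\,d\rho^2+\phi'(\rho)\operatorname{Hess}\rho
$$
is positive definite where $\rho>\frac12$ and is zero elsewhere. Let $\chi$ be a $C^\infty$ function supported in the interior of $B$ and equal to $1$ where $\rho\le\frac34$. For small $\varepsilon>0$ the function $f=1-\phi(\rho)-\varepsilon\chi\,\|q-e\|^2$ has negative definite Hessian on $B$. It vanishes on $\gamma$, hence is positive inside.
\end{proof}

Let $N$ be the gradient of the function $x^nf(x/x^n)$ on the half-space $x^n>0$. It is $C^2$, depends only on $q=x/x^n$, and is given by
\begin{equation}\label{eq:N}
\langle N(q),u\rangle=u^nf(q)+df_q(u-u^nq),\qquad u\in\mathbb{R}^n .
\end{equation}
Taking $u=q$ and $u=e$, and using concavity, we get for $q\in B$
\begin{equation}\label{eq:Nqe}
\langle N(q),q\rangle=f(q),\qquad \langle N(q),e\rangle\ge f(e)>0 .
\end{equation}
Since $x^nf(x/x^n)$ vanishes on $K$, the restriction of $N$ to $K$ is a nonzero normal field.

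\subsection{Counting the reflections}\label{sec:count}

For bounded $C^3$ tables of positive curvature, Halpern \cite{Hal} and Gruber \cite{Gru} proved that reflections do not accumulate in finite time (see also \cite{Lan}). The quantity $E$ below is, up to an inessential term, the one in Guo's velocity lemma \cite{Guo}, which controls grazing trajectories in bounded convex domains. To use it in a cone we apply Appell's central projection and change of time \cite{App} (see \cite{TZ} for its use in billiards). The whole trajectory then takes finite time.

\begin{proof}[Proof of Theorem \ref{teo:finite}]
After a dilation we may assume $I=1$. Put
$$
q=\frac{x}{x^n}\in B,\qquad d\tau=\frac{dt}{(x^n)^2},\qquad a=\max_{p\in B}\|p\| ,
$$
and let a dot denote $d/d\tau$. Since $\|x\|\le ax^n$, formula (\ref{eq:radius}) shows that $\tau$ ranges over an interval of length at most
$$
\int_{-\infty}^{\infty}\frac{a^2\,dt}{1+t^2}=\pi a^2 .
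$$
On a link $x=Q+tv$ the vector $\dot q=x^nv-v^nx=Q^nv-v^nQ$ is constant. As $Q$ and $v$ are orthonormal, $\|\dot q\|^2=(Q^n)^2+(v^n)^2\le1$. Also $x^n=Q^n+tv^n\le\|\dot q\|\,\|x\|$ by the Cauchy--Schwarz inequality. Thus $1/a\le\|\dot q\|\le1$.

Let $y(\tau)=f(q(\tau))\ge0$. By Lemma \ref{lem:f} and the compactness of $B$, there are constants $c,M>0$ such that on every link
$$
c\le-\ddot y\le M,\qquad |\dddot y|\le M .
$$
At a reflection $y=0$, and by (\ref{eq:N}) the nonzero number $\dot y=x^n\langle N(q),v\rangle$ is replaced by its negative. Therefore
$$
E=\dot y^2-2y\ddot y
$$
is positive and continuous along the whole trajectory. On every link $E\ge2cy$, so
$$
|\dot E|=|2y\dddot y|\le\frac Mc\,E .
$$
Hence $\log E$ is a Lipschitz function on an interval of finite length, and $E\ge\delta^2$ for some $\delta>0$.

At a reflection $E=\dot y^2$. So between two consecutive reflections $\dot y$ decreases from at least $\delta$ to at most $-\delta$, which takes $\tau$-time at least $2\delta/M$. The number of reflections is therefore at most $1+\pi a^2M/(2\delta)$.
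\end{proof}

\section{Integrability}

We define the integrals on one cross-section of the phase space and extend them along trajectories.

\subsection{Central lines}

Call $l=(v,Q)\in\Psi$ {\it central} if $Q\in\Omega$, that is, if $0\in T(l)$. Let $\Sigma$ be the set of central lines. Those with $Q$ in the interior of $\Omega$ form an open subset $\Sigma^\circ$ of $\Psi$. Two central lines form a {\it mirror pair} if they have the same point $Q\in K$ and their directions are symmetric in the hyperplane $T_QK$. Such lines are consecutive lines of one trajectory.

By Theorem \ref{teo:finite}, a trajectory $l_0,\ldots,l_k$ begins in $\psi_-$ and ends in $\psi_+$. By Lemma \ref{lem:time}, the intervals $T(l_0),\ldots,T(l_k)$ then cover $\mathbb{R}$ and meet only at endpoints. Looking at $t=0$, we see that {\it a trajectory has either exactly one central line, which lies in $\Sigma^\circ$, or exactly two, which form a mirror pair.} Let $\Delta$ be the union of the trajectories of the second kind.

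If a map $\Phi:\Sigma\to\mathbb{R}^m$ agrees on the two lines of every mirror pair, define its {\it lift} $\tilde\Phi:\Psi\to\mathbb{R}^m$ by letting $\tilde\Phi(l)$ be the value of $\Phi$ at a central line of the trajectory of $l$. Then $\tilde\Phi\circ\mu=\tilde\Phi$.

\begin{lemma}\label{lem:lift}
The set $\Delta$ is a closed $C^2$ hypersurface of $\Psi$. If $\Phi$ is continuous, so is $\tilde\Phi$. Near each point of $\Psi\setminus\Delta$, the lift is a $C^2$ diffeomorphism onto an open subset of $\Sigma^\circ$ followed by $\Phi$.
\end{lemma}

\begin{proof}
Any line is carried to a central line $l_*$ by finitely many reflections, forward or backward. On a neighbourhood these reflections define a $C^2$ diffeomorphism that preserves $\Delta$ and $\tilde\Phi$. So it suffices to work near $l_*$. If $l_*\in\Sigma^\circ$ there is nothing to prove, since $\Sigma^\circ$ is open and disjoint from $\Delta$, and $\tilde\Phi=\Phi$ on it.

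Otherwise we may take $l_*=(v_*,Q_*)$ to be the first line of a mirror pair. Choose $s>0$ such that $-s$ is interior to $T(l_*)$ and $s$ is interior to $T(\mu(l_*))$. Both conditions persist for $l$ near $l_*$. The common endpoint $\theta(l)$ of $T(l)$ and $T(\mu(l))$ is a $C^3$ function of $l$, and
\begin{equation}\label{eq:paste}
\tilde\Phi(l)=
\begin{cases}
\Phi(l), & \theta(l)\ge0,\\
\Phi(\mu(l)), & \theta(l)\le0 .
\end{cases}
\end{equation}
If $\Phi$ is continuous, then $\tilde\Phi$ is continuous on each of these two relatively closed sets, hence near $l_*$.

Finally, near $l_*$ the set $\Delta$ is given by $\theta=0$. The line through $Q_*$ with direction $v_*\cos\alpha+\|Q_*\|^{-1}Q_*\sin\alpha$ has $\theta=\|Q_*\|\sin\alpha$ for small $\alpha$, so $d\theta\ne0$ at $l_*$.
\end{proof}

\subsection{The first integrals}

Describe a central line $(v,Q)$ by
$$
q=Q/Q^n\in B,\qquad u=\|Q\|\,v\in q^\perp\setminus\{0\}.
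$$
The line is recovered smoothly from these data as $v=u/\|u\|$, $Q=\|u\|\,q/\|q\|$. By (\ref{eq:Nqe}) we can project $u$ along $N(q)$ to the fixed hyperplane $e^\perp$:
$$
W=u-\frac{\langle u,e\rangle}{\langle N(q),e\rangle}\,N(q).
$$
Define a $C^2$ map
$$
\Phi=(q,\ W,\ \|u\|^2):\ \Sigma\to\mathcal{P}\times e^\perp\times\mathbb{R}\cong\mathbb{R}^{2n-1}.
$$

\begin{lemma}\label{lem:Phi}
On $\Sigma^\circ$ the map $(q,W)$ is an injective immersion. Two distinct central lines have the same value of $\Phi$ if and only if they form a mirror pair.
\end{lemma}

\begin{proof}
Let $q$ be interior to $B$. The vector $u-W$ is a multiple of $N(q)$, while $\langle u,q\rangle=0$ and $\langle N(q),q\rangle=f(q)>0$. Hence
$$
u=W-\frac{\langle W,q\rangle}{f(q)}\,N(q).
$$
This gives a $C^2$ left inverse of $(q,W)$ on $\Sigma^\circ$.

Let $q\in\gamma$. Then $N(q)$ is normal to $K$, so two vectors $u_1,u_2$ give the same $W$ exactly when their components tangent to $K$ agree. They also have the same length exactly when their normal components are equal or opposite, that is, when the lines coincide or form a mirror pair.
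\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lem:Phi}, the lift $\mathcal{I}=\tilde\Phi$ is defined and its nonempty level sets are the trajectories. Its last component is $I$, because $\|u\|^2=\|Q\|^2$ and $I$ is constant on trajectories. By Lemma \ref{lem:lift}, $\mathcal{I}$ is continuous on $\Psi$ and $C^2$ on $\Psi\setminus\Delta$. The claims about $I_1,\ldots,I_{2n-2}$ follow from Lemma \ref{lem:lift} and the first assertion of Lemma \ref{lem:Phi}.
\end{proof}

\begin{remark}
In \cite{MY1} one also finds $2n-1$ integrals that are $C^1$ on all of $\Psi$, vanish on the singular hypersurface and separate the other trajectories. Here one can take $hI_1,\ldots,hI_{2n-2},h$, where $h$ is the lift of $f(q)^2$. Indeed, $h>0$ outside $\Delta$, and for these functions both branches in (\ref{eq:paste}) vanish on $\Delta$ together with their differentials.
\end{remark}

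\subsection{The minimal number of integrals}

\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Continuous integrals that separate trajectories define an injective map on the $(2n-2)$-dimensional manifold $\Sigma^\circ$. By invariance of domain there are at least $2n-2$ of them.

For the construction, take $\rho$ and $\phi$ from the proof of Lemma \ref{lem:f}. For $q\in B$ let $R_q$ be the reflection in the hyperplane orthogonal to $q/\|q\|+e/\|e\|$. It maps $q^\perp$ isometrically onto $e^\perp$. Put $\nu(q)=R_qN(q)/\|N(q)\|\in e^\perp$ for $q\in\gamma$, and extend $\nu$ to $B\setminus\{e\}$ so that it is constant on rays from $e$. For a central line put $z=R_qu$, $\eta=\langle z,\nu(q)\rangle$ and
$$
\Phi'=\Big(\|z\|\,(q-e),\ \ z-\phi(\rho(q))\,\eta\,\nu(q)\Big)\in\{x^n=0\}\times e^\perp\cong\mathbb{R}^{2n-2}.
$$
The term containing $\nu$ vanishes near $q=e$ and is taken to be zero at $q=e$, so $\Phi'$ is $C^2$. The lines of a mirror pair differ only in the sign of $\eta$ and have $\phi(\rho)=1$, so $\Phi'$ agrees on them.

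Conversely, let two distinct central lines, indexed by $1$ and $2$, have the same value of $\Phi'$. If $q_1$ or $q_2$ were $e$, then both would be, and $z_1=z_2$, which is excluded. So $q_1$ and $q_2$ lie on one open ray from $e$ and have the same $\nu$. The components of $z_1$ and $z_2$ orthogonal to $\nu$ agree, and with $\rho_i=\rho(q_i)$ we have
$$
\|z_1\|\rho_1=\|z_2\|\rho_2,\qquad \big(1-\phi(\rho_1)\big)\eta_1=\big(1-\phi(\rho_2)\big)\eta_2 .
$$
Suppose $|\eta_1|<|\eta_2|$. Then $\|z_1\|<\|z_2\|$, so $\rho_2<\rho_1\le1$. Hence $0\le1-\phi(\rho_1)\le1-\phi(\rho_2)$ and $1-\phi(\rho_2)>0$, which contradicts the second equation. By symmetry $|\eta_1|=|\eta_2|$, so $\|z_1\|=\|z_2\|$ and $q_1=q_2$. As the lines are distinct, $\eta_1=-\eta_2\ne0$, and the second equation gives $\rho_1=1$. Thus the lines form a mirror pair.

The lift of $\Phi'$ therefore separates trajectories, and it has the required regularity by Lemma \ref{lem:lift}.
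\end{proof}

\end{document}
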